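\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathbb D}
\newcommand{\lax}{\mathrm{Lax}_{\mathrm N}}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\cat}{\mathbb C\mathrm{at}}
\newcommand{\pos}{\mathbb P\mathrm{os}}
\newcommand{\rel}{\mathbb R\mathrm{el}}
\newcommand{\spaces}{\mathbb T\mathrm{op}}
\newcommand{\loc}{\mathbb L\mathrm{oc}}
\newcommand{\tov}{\nrightarrow}
\newcommand{\one}{\mathbf 1}
\newcommand{\two}{\mathbf 2}
\newcommand{\three}{\mathbf 3}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dn}{\mathord{\downarrow}}

\title{Exponentiability of Normal Lax Functors\\ over an Arbitrary Base}
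\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Niefield characterized the exponentiable normal lax functors from $B$ to a double category $\D$ when $B$ is the three-element chain, and when $B$ is a poset and $\D$ is flat. We prove her criterion without flatness for every poset, and more generally for every loop-free category. The criterion can fail when $B$ has loops, but it holds for \emph{every} small category when $\D$ has finite glueing. For categories, posets, spaces, and locales, it reduces to being a pseudo-functor with exponentiable values. We also remove the finiteness assumption from the applications: the exponentiable spaces and locales over an arbitrary poset are those glued from a functor into continuous lattices. Along the way we answer a question of Niefield, by showing that B\'enabou's equivalence holds for spaces, or for locales, precisely when every principal down-set of the base is finite.
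\end{abstract}

\section{Introduction}

An object $Y$ of a category with binary products is \emph{exponentiable} when $-\times Y$ has a right adjoint. A morphism $Y\to B$ is exponentiable when it is so as an object of the slice over $B$.

In $\mathrm{Cat}$, Giraud \cite{Giraud} and Conduch\'e \cite{Conduche} identified the exponentiable morphisms by a lifting property for factorizations. Street \cite{Street} recast their theorem using B\'enabou's equivalence $\mathrm{Cat}/B\simeq\lax(B,\cat)$, under which the exponentiable functors become the pseudo-functors. For finite posets $B$, Niefield \cite{glue} extended this equivalence to other double categories $\D$, including those of spaces and locales.

She then proved, under mild hypotheses on $\D$, that a normal lax functor $Y$ on the three-element chain is exponentiable exactly when its values on objects and on morphisms are exponentiable and $-\times Y$ preserves pseudo-functors \cite[Theorem 3.3]{exp}. To reach a general poset she assumed that $\D$ is flat, because the comparison cells of the proposed exponential were not known to be associative. Bases other than posets were treated only for $\cat$. Her applications to spaces and locales require a finite base, and she left open whether the equivalence does.

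Related work has taken other directions. Quantaloid-enriched categories are treated in \cite{CHS}, exponentiable objects of a double category in \cite{N2020}, and exponentiability of virtual double categories themselves in \cite{Arkor,CT}. Exponentiable maps between Alexandroff spaces were characterized in \cite{posets}. On the localic side, Townsend \cite{Townsend} used a method of Henry and Townsend \cite{HT} to describe the continuous lattices over the Sierpinski locale by maps between ordinary continuous lattices. Necessary conditions for local compactness in presheaf toposes are given in \cite{AKW}.

In this paper, we extend Niefield's theorem to arbitrary bases. First, the comparison cells are always associative, so the criterion holds for every poset, and indeed for every loop-free category, with no flatness assumption (Theorem~\ref{loopfree}). The same hypotheses on $\D$ do not suffice for all small categories: the criterion can fail for any base in which an identity factors nontrivially, and for the monoid with one nontrivial idempotent. However, it holds for every small category if $\D$ has \emph{finite glueing}, a condition which refers only to finite posets and is satisfied by $\cat$, $\pos$, $\spaces$, and $\loc$ (Theorem~\ref{small}). If, in addition, $\D$ has enough exponentiable objects, as these four do, then the criterion takes Street's form: $Y$ is exponentiable if and only if it is a pseudo-functor with exponentiable values (Theorem~\ref{pseudo}).

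For spaces and locales, we show that the equivalence holds precisely when every principal down-set of $B$ is finite (Proposition~\ref{downfinite}). The same condition appears as a sufficient one for reconstructing stratified stable $\infty$-categories in \cite{AMR}. Although the equivalence fails for all other posets, exponentiable morphisms can still be classified over them. They are the ones glued from a functor whose values are continuous lattices and maps preserving all meets and directed joins (Theorem~\ref{toploc}). For locales over the two-element chain, this is essentially Townsend's result.

The paper is arranged as follows. Section~2 collects what we need about double categories. Loop-free bases are treated in Section~3, all small categories in Section~4, and spaces and locales in Section~5.

\section{Double Categories}

A double category $\D$ has a category $\D_0$ of objects and horizontal morphisms, a category $\D_1$ of vertical morphisms $m\colon X_0\tov X_1$ and cells, boundary functors $d_0,d_1\colon\D_1\to\D_0$, and an identity functor $\Delta\colon\D_0\to\D_1$. Vertical composition is written $m'\cdot m$, and we suppress its coherence isomorphisms. Composition in $\D_0$ and $\D_1$ is written by juxtaposition. A cell is \emph{special} if both of its boundaries are identities, and $\D$ is \emph{flat} if parallel cells with the same boundaries are equal. Following \cite{GP}, $\D$ is \emph{horizontally invariant} if every pair of isomorphisms $X_0'\cong d_0m$, $X_1'\cong d_1m$ is the boundary of an isomorphism $m'\cong m$ in $\D_1$.

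Call a vertical morphism $m$ \emph{null} if, for every $n$, each pair of horizontal morphisms $d_0m\to d_0n$, $d_1m\to d_1n$ is the boundary of exactly one cell $m\to n$. A \emph{zero object} \cite{exp} is an initial object $0$ of $\D_0$ such that the vertical morphisms $X\tov0$ and $0\tov X$ exist and are unique up to special isomorphism, and every composite $X\tov0\tov X'$ is null. Throughout, we assume that
\begin{center}
\emph{$\D$ is horizontally invariant, has a zero object, and $\D_0$ and $\D_1$ have binary products.}
\end{center}
These assumptions follow from those of \cite[Theorem 3.3]{exp}. They imply that a vertical morphism with an initial domain or codomain is null, and that a vertical composite with a null factor is null.

The examples in \cite{exp} all satisfy them. In $\cat$, $\pos$, and $\rel$, the vertical morphisms are profunctors, order ideals, and relations, respectively. In $\loc$, they are the maps of frames preserving finite meets, and there is a (unique) cell $m\to n$ with boundaries $f_0,f_1$ when $f_1^*n\le mf_0^*$. The double category $\spaces$ is defined in the same way, using spaces, continuous maps, and the frames $\OO(X)$ of open sets.

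The functors $d_0$ and $d_1$ have left adjoints $X\mapsto(X\tov0)$ and $X\mapsto(0\tov X)$, and so they preserve products. By horizontal invariance, we may choose products so that they are preserved strictly. Given composable strings $m_1,\dots,m_k$ and $n_1,\dots,n_k$, there is then a special cell
\[
\chi\colon(m_k\times n_k)\cdots(m_1\times n_1)\to(m_k\cdots m_1)\times(n_k\cdots n_1)
\]
whose two components are the vertical composites of the projections. Composing with the projections shows that $\chi$ is natural, and that it may be computed in stages according to any bracketing.

\begin{lemma}\label{boundary}
Suppose $n\colon Y_0\tov Y_1$ is exponentiable in $\D_1$, and $Y_0$, $Y_1$ are exponentiable in $\D_0$. For $z\colon Z_0\tov Z_1$, the exponential $z^n$ can be chosen to be a vertical morphism $Z_0^{Y_0}\tov Z_1^{Y_1}$ whose evaluation cell has the two evaluation morphisms as its boundaries.
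\end{lemma}

\begin{proof}
For an object $W$, let $w\colon W\tov0$. Since $0\times Y_1$ is initial, $w\times n$ is null, and so
\[
\D_0(W,d_0(z^n))\cong\D_1(w,z^n)\cong\D_1(w\times n,z)\cong\D_0(W\times Y_0,Z_0).
\]
This bijection is induced by $d_0$ of the evaluation cell, which therefore exhibits $d_0(z^n)$ as $Z_0^{Y_0}$. The argument for $d_1$ is symmetric, and horizontal invariance finishes the proof.
\end{proof}

\section{Exponentiability over Loop-Free Categories}

Let $B$ be a small category. A \emph{normal lax functor} $X\colon B\to\D$ is given by objects $X_b$, vertical morphisms $X_\beta\colon X_b\tov X_c$ for $\beta\colon b\to c$, with $X_{1_b}=\Delta X_b$, and special comparison cells $\mu^X\colon X_\gamma\cdot X_\beta\to X_{\gamma\beta}$. These cells are required to be associative, and to be the unit isomorphisms when $\beta$ or $\gamma$ is an identity. If all are invertible, $X$ is a \emph{pseudo-functor}. A morphism $f\colon X\to Y$ is given by horizontal morphisms $f_b$ and cells $f_\beta$ with boundaries $f_b,f_c$, such that $f_{1_b}=\Delta f_b$ and $f_{\gamma\beta}\mu^X=\mu^Y(f_\gamma\cdot f_\beta)$.

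We abbreviate the resulting category $\lax(B,\D)$ to $\LL(B)$, and write $p^*\colon\LL(B)\to\LL(A)$ for restriction along $p\colon A\to B$. If $\one,\two,\three$ denote the chains with one, two, and three elements, then $\LL(\one)=\D_0$ and $\LL(\two)=\D_1$.

Given $Y\in\LL(B)$, composable $\beta,\gamma$, and composable vertical morphisms $m,m'$, put
\[
\theta=(1\times\mu^Y)\chi\colon(m'\times Y_\gamma)\cdot(m\times Y_\beta)\to(m'\cdot m)\times Y_{\gamma\beta}.
\]
This cell is natural in $(m,m')$. We say $-\times Y$ \emph{preserves pseudo-functors} if $\theta$ is invertible for all $m,m'$ and all non-identity $\beta,\gamma$. For posets, this agrees with the condition in \cite{exp}.

The category $B$ is \emph{loop-free} if the objects along any string of composable non-identity morphisms are distinct. Posets and free categories on acyclic graphs are examples. For such $B$, the non-identity morphisms are closed under composition, and so objects and morphisms of $\LL(B)$ need only be specified, and their axioms checked, on objects and non-identity morphisms. In particular, $\LL(B)$ has binary products, with $(X\times Y)_\beta=X_\beta\times Y_\beta$ for non-identity $\beta$, and $\mu^{X\times Y}=(\mu^X\times1)\theta$.

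Given a subcategory $A\subseteq B$, not necessarily full, we say $X\in\LL(B)$ is \emph{supported on $A$} if $X_b$ is initial for objects $b$ outside $A$, and $X_\beta$ is null for non-identity morphisms $\beta$ outside $A$. The first lemma extends \cite[Lemma 3.2]{exp}.

\begin{lemma}\label{zero}
If $A$ is a subcategory of a loop-free category $B$, then the restriction $(\ )_A\colon\LL(B)\to\LL(A)$ has a fully faithful left adjoint $L_A$. The counit $L_A(X_A)\to X$ is invertible if and only if $X$ is supported on $A$.
\end{lemma}

\begin{proof}
Extend an object of $\LL(A)$ by $0$ on the remaining objects, and by null morphisms on the remaining non-identity morphisms. Each missing comparison cell has null domain, and so there is exactly one choice for it. Each associativity equation not coming from $A$ is an equation between special cells with null domain, and so it holds. For the same reasons, a morphism defined on $A$ extends uniquely to a morphism out of this extension. This gives the adjunction, with identity unit. The last statement holds because a special cell between null morphisms is invertible.
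\end{proof}

\begin{lemma}\label{frob}
Suppose $B$ is loop-free, $A\subseteq B$, and $Y$ is exponentiable in $\LL(B)$. Then $L_A(X\times Y_A)\cong L_AX\times Y$, naturally in $X$, and $Y_A$ is exponentiable in $\LL(A)$.
\end{lemma}

\begin{proof}
The initial object of $\LL(B)$ is supported on the empty subcategory and is preserved by $-\times Y$. Hence every $0\times Y_b$ is initial. Since $B$ has no non-identity endomorphisms, it follows that $L_bW\times Y$ is supported on $\{b\}$, and so is isomorphic to $L_b(W\times Y_b)$.

Next, let $k\colon W_0\tov W_1$ be null, and let $\beta\colon b\to c$ be a non-identity. The coproduct $N=L_bW_0+L_cW_1$ exists, being the extension of $(W_0,W_1)$ from the discrete subcategory on $b$ and $c$. In particular, $N_\beta\cong k$. Since $-\times Y$ preserves this coproduct,
\[
N\times Y\cong L_b(W_0\times Y_b)+L_c(W_1\times Y_c),
\]
and so $k\times Y_\beta\cong(N\times Y)_\beta$ is null.

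Thus $L_AX\times Y$ is supported on $A$, which gives the required isomorphism. Finally,
\[
\Hom(X\times Y_A,Z)\cong\Hom(L_AX\times Y,L_AZ)\cong\Hom\bigl(X,((L_AZ)^Y)_A\bigr),
\]
naturally in $X$.
\end{proof}

\begin{theorem}\label{loopfree}
Suppose $B$ is loop-free. Then $Y$ is exponentiable in $\lax(B,\D)$ if and only if
\begin{enumerate}
\item[\rm(i)] $Y_b$ is exponentiable in $\D_0$, for every object $b$;
\item[\rm(ii)] $Y_\beta$ is exponentiable in $\D_1$, for every non-identity morphism $\beta$; and
\item[\rm(iii)] $-\times Y$ preserves pseudo-functors.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i)--(iii), and let $Z\in\LL(B)$. We use the candidate exponential of \cite{exp}. Put $E_b=Z_b^{Y_b}$ and $E_\beta=Z_\beta^{Y_\beta}$, chosen as in Lemma~\ref{boundary}, with evaluations $\varepsilon_b$ and $\varepsilon_\beta$. By (ii) and (iii), there is a unique cell $\mu^E\colon E_\gamma\cdot E_\beta\to E_{\gamma\beta}$ such that
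\begin{equation}\label{mu}
\varepsilon_{\gamma\beta}(\mu^E\times1)\theta=\mu^Z(\varepsilon_\gamma\cdot\varepsilon_\beta).
\end{equation}
Its boundaries are transposes of evaluation morphisms, and so it is special.

To prove associativity, take composable non-identities $\beta,\gamma,\delta$, and consider
\[
\Theta\colon(E_\delta\times Y_\delta)\cdot(E_\gamma\times Y_\gamma)\cdot(E_\beta\times Y_\beta)\to(E_\delta\cdot E_\gamma\cdot E_\beta)\times Y_{\delta\gamma\beta},
\]
defined as $\chi$ followed by the threefold comparison cell of $Y$. Since $\mu^Y$ is associative, $\Theta=\theta(1\cdot\theta)=\theta(\theta\cdot1)$. In particular, $\Theta$ is invertible by (iii). Naturality of $\theta$ and two applications of \eqref{mu} give
\begin{align*}
\varepsilon_{\delta\gamma\beta}\bigl(\mu^E(1\cdot\mu^E)\times1\bigr)\Theta
&=\varepsilon_{\delta\gamma\beta}(\mu^E\times1)\,\theta\,\bigl(1\cdot((\mu^E\times1)\theta)\bigr)\\
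&=\mu^Z\bigl(\varepsilon_\delta\cdot(\varepsilon_{\gamma\beta}(\mu^E\times1)\theta)\bigr)\\
&=\mu^Z(1\cdot\mu^Z)(\varepsilon_\delta\cdot\varepsilon_\gamma\cdot\varepsilon_\beta).
\end{align*}
Using the other factorization of $\Theta$, we get
\[
\varepsilon_{\delta\gamma\beta}\bigl(\mu^E(\mu^E\cdot1)\times1\bigr)\Theta=\mu^Z(\mu^Z\cdot1)(\varepsilon_\delta\cdot\varepsilon_\gamma\cdot\varepsilon_\beta).
\]
The right sides agree. Cancelling $\Theta$ and transposing yields $\mu^E(1\cdot\mu^E)=\mu^E(\mu^E\cdot1)$, and so $E\in\LL(B)$.

Now let $X\in\LL(B)$. By Lemma~\ref{boundary}, transposition is a bijection between families $(g_b,g_\beta)$ from $X$ to $E$ and families $(f_b,f_\beta)$ from $X\times Y$ to $Z$, where in both cases the boundaries are required to match. Moreover,
\[
\varepsilon_{\gamma\beta}(g_{\gamma\beta}\mu^X\times1)\theta=f_{\gamma\beta}\mu^{X\times Y},
\qquad
\varepsilon_{\gamma\beta}\bigl(\mu^E(g_\gamma\cdot g_\beta)\times1\bigr)\theta=\mu^Z(f_\gamma\cdot f_\beta).
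\]
As $\theta$ is invertible, $g$ is a morphism of $\LL(B)$ if and only if $f$ is. Thus $E=Z^Y$.

Conversely, suppose $Y$ is exponentiable. An object, a non-identity morphism, and a composable pair of non-identities generate subcategories isomorphic to $\one$, $\two$, and $\three$, respectively. So Lemma~\ref{frob} gives (i) and (ii), and reduces (iii) to the case $B=\three$. There we argue as in \cite{exp}. Let $T(m,m')\in\LL(\three)$ have values $m$, $m'$, $m'\cdot m$ and identity comparison cell, where $m\colon X_0\tov X_1$ and $m'\colon X_1\tov X_2$. A morphism $T(m,m')\to Z$ amounts to cells $m\to Z_{01}$ and $m'\to Z_{12}$ which agree on $X_1$. Hence $T(m,m')$ is the pushout of
\[
L_{01}m\longleftarrow L_1X_1\longrightarrow L_{12}m'.
\]
Since $-\times Y$ preserves this pushout, Lemma~\ref{frob} shows that the morphism
\[
T(m\times Y_{01},m'\times Y_{12})\to T(m,m')\times Y
\]
with identity components at $01$ and $12$ is invertible. Its component at $02$ is $\theta$.
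\end{proof}

The theorem does not extend to all small categories, even when $\D$ is flat.

\begin{example}\label{counter}
Let $V$ be a finite chain with an order-preserving multiplication, for which $\top$ is the unit and $\bot$ is absorbing. Define a flat double category $\D$ by taking $\D_0$ to be the chain $0<*$. The vertical morphisms $*\tov*$ are the elements of $V$, composed by multiplication. There is one vertical morphism of each other type, and $*\tov0\tov*$ is $\bot$. There is a cell $m\to n$ when $d_im\le d_in$ for $i=0,1$ and, if both lie in $V$, also $m\le n$. The standing assumptions hold, and $\LL(B)$ is a complete lattice for every $B$.

(a) Take $V=\{\bot,\top\}$, so that $\LL(B)$ is the lattice of subcategories of $B$. Suppose $\gamma\beta=1_b$ for some non-identities $\beta,\gamma$, as happens in any nontrivial group. Let $Y$ be the subcategory consisting of $b$ and $1_b$. Then $-\cap Y$ preserves all joins, and so $Y$ is exponentiable. But for $m=m'=\top$, the cell $\theta$ is $\bot\to\top$, and (iii) fails.

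(b) Take $V=\{\bot<h<\top\}$ with $hh=\bot$, and let $B$ be the monoid $\{1,e\}$ with $e^2=e$. Then $\LL(B)$ is a four-element chain, and so all of its objects are exponentiable. But (iii) fails when $Y_e=h$, again with $m=m'=\top$.

(c) For the same $V$, the categories $\D_0$ and $\D_1$ are finite distributive lattices, hence cartesian closed. The pseudo-functor on $\three$ with $Y_{01}=Y_{02}=h$ and $Y_{12}=\top$ fails (iii) at $m=\top$, $m'=h$. So, in general, (iii) is stronger than being a pseudo-functor, even given (i) and (ii).
\end{example}

\section{Exponentiability over Small Categories}

For a finite poset $P$, let $\Delta_P\colon\D_0\to\LL(P)$ be restriction along $P\to\one$. Suppose $\D_0$ has finite limits and each $\Delta_P$ has a left adjoint $\Gamma_P$. Then $1=\Delta_P1$ is terminal in $\LL(P)$, and we put $|P|=\Gamma_P1$. For $g\colon Q\to P$ and $X\in\LL(P)$, restricting the unit $X\to\Delta_P\Gamma_PX$ along $g$ and transposing gives
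\[
\kappa_g\colon\Gamma_Qg^*X\to\Gamma_PX,
\]
which is natural in $X$ and compatible with composition in $g$. Taking $X=1$ makes $|-|$ a functor on finite posets.

We say $\D$ has \emph{finite glueing} if, in this situation, each $\Gamma_P$ induces an equivalence $\LL(P)\simeq\D_0/|P|$, and $|-|$ preserves pullbacks.

For $\cat$, $\pos$, $\spaces$, and $\loc$, these equivalences are established in \cite{glue}. The object $|P|$ is $P$ itself in the first two cases, $P$ with the down-set topology in the third, and the frame of down-sets in the fourth. Pullbacks are clearly preserved in the first three cases. In the fourth, this follows from Birkhoff duality, since a pushout of finite distributive lattices is finite and is also their pushout as frames.

In the next three lemmas, $\D$ is assumed to have finite glueing. We will twice use the following observation, in which $W\times|P|$ lies over $|P|$ by the second projection.
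\begin{equation}\label{gen}
\text{Every object of $\D_0/|P|$ is a pullback of objects of the form $W\times|P|$.}
\end{equation}
Indeed, $z\colon Z\to|P|$ is the pullback of $z\times1\colon Z\times|P|\to|P|\times|P|$ along the diagonal $1\times|P|\cong|P|\to|P|\times|P|$.

\begin{lemma}\label{basechange}
For every map $g\colon Q\to P$ of finite posets and every $X\in\LL(P)$, the morphism $\kappa_g$ exhibits $\Gamma_Qg^*X$ as the pullback of $\Gamma_PX\to|P|$ along $|g|$.
\end{lemma}

\begin{proof}
Evaluation at an object or a non-identity morphism of a poset preserves limits, by Lemma~\ref{zero}. So does evaluation at an identity, since $\Delta=\Delta_\two$ is a right adjoint. The evaluations jointly reflect isomorphisms, and it follows that $g^*$ preserves finite limits. Thus $\kappa_g$ induces a natural transformation
\[
\Gamma_Qg^*X\to|Q|\times_{|P|}\Gamma_PX
\]
between functors $\LL(P)\to\D_0/|Q|$ which preserve finite limits.

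Under $\LL(P)\simeq\D_0/|P|$, the functor $\Gamma_P$ becomes the forgetful functor. So its right adjoint $\Delta_P$ becomes $W\mapsto W\times|P|$, with the projection as counit. For $X=\Delta_PW$, the morphism $\kappa_g$ commutes with the counits, and hence is $1\times|g|\colon W\times|Q|\to W\times|P|$. The transformation is therefore invertible at these objects, and by \eqref{gen} it is invertible everywhere.
\end{proof}

Let $B$ be any small category. Consider the category of all functors $p\colon P\to B$ from finite posets, with a morphism $pg\to p$ for each $g\colon Q\to P$. By a \emph{system} over $B$, we mean a functor $S$ from this category to $\D_0$, with a natural transformation $S(p)\to|P|$ whose naturality squares are pullbacks. Morphisms of systems are natural transformations over $|-|$. Products of systems are given by $(S\times S')(p)=S(p)\times_{|P|}S'(p)$.

\begin{lemma}\label{systems}
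Sending $X$ to $p\mapsto\Gamma_Pp^*X$ is an equivalence from $\LL(B)$ to the category of systems over $B$.
\end{lemma}

\begin{proof}
Consider families of objects $X^p\in\LL(P)$ with isomorphisms $u_g\colon X^{pg}\to g^*X^p$ satisfying $u_{gh}=(h^*u_g)u_h$. By Lemma~\ref{basechange} and the equivalences $\LL(P)\simeq\D_0/|P|$, the formulas $S(p)=\Gamma_PX^p$ and $S(g)=\kappa_g\,\Gamma_Q(u_g)$ define an equivalence from families to systems. Call a family \emph{strict} if all $u_g$ are identities. The strict families form a full subcategory isomorphic to $\LL(B)$, since the data and axioms defining $\LL(B)$ involve only functors to $B$ from chains with at most four elements. It remains to show that each family is isomorphic to a strict one.

Regard objects $b$ and morphisms $\beta\colon b\to c$ as functors from $\one$ and $\two$, and put $X_b=X^b$. The two maps $\one\to\two$ give isomorphisms $X_b\to d_0X^\beta$ and $X_c\to d_1X^\beta$. By horizontal invariance, these are the boundaries of an isomorphism $v_\beta\colon X_\beta\to X^\beta$, for some $X_\beta\colon X_b\tov X_c$. When $\beta=1_b$, we take $X_\beta=\Delta X_b$ and $v_\beta=u_s^{-1}$, where $s\colon\two\to\one$.

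For any $p\colon P\to B$ and $i\le j$ in $P$, the $u$'s and $v$'s now give isomorphisms $X_{p(i)}\to(X^p)_i$ and $X_{p(i\le j)}\to(X^p)_{ij}$. By the equation $u_{gh}=(h^*u_g)u_h$, these are compatible with boundaries, with $\Delta$ when $i=j$, and with every $u_g$. Transporting the comparison cells of each $X^p$ along them produces an isomorphic strict family.
\end{proof}

\begin{lemma}\label{local}
An object $Y$ is exponentiable in $\LL(B)$ if and only if $p^*Y$ is exponentiable in $\LL(P)$ for every functor $p\colon P\to B$ from a finite poset.
\end{lemma}

\begin{proof}
We work with systems, so that $p^*$ is evaluation at $p$. Suppose each $Y(p)$ is exponentiable in $\D_0/|P|$. Pullback functors between slices preserve any exponentials that exist. So, for a system $Z$, the objects $Z(p)^{Y(p)}$ form a system, with transition maps determined by compatibility with evaluation. Transposition commutes with pullback, and hence this system is $Z^Y$.

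Conversely, suppose $Y$ is exponentiable, and fix $\sigma\colon A\to B$ with $A$ a finite poset. We first construct a left adjoint $\sigma_!$ to evaluation at $\sigma$. Given $p\colon P\to B$, the category $R=P\times_BA$ is a subcategory of $P\times A$, and so is a finite poset. Write $\pi_P$, $\pi_A$ for its projections, and $r=p\pi_P=\sigma\pi_A$. For $W\in\D_0/|A|$, put
\[
(\sigma_!W)(p)=|R|\times_{|A|}W\longrightarrow|R|\longrightarrow|P|.
\]
This is a system because $|-|$ preserves pullbacks. The diagonal $A\to A\times_BA$ induces a morphism $\eta\colon W\to(\sigma_!W)(\sigma)$.

Given a system $Z$ and $h\colon W\to Z(\sigma)$ over $|A|$, the composites
\[
|R|\times_{|A|}W\xrightarrow{1\times h}|R|\times_{|A|}Z(\sigma)\cong Z(r)\xrightarrow{Z(\pi_P)}Z(p)
\]
define a morphism $\varphi\colon\sigma_!W\to Z$ with $\varphi_\sigma\eta=h$. For uniqueness, let $\varphi$ be any such morphism. The map $(1,\pi_A)\colon R\to R\times_BA$ induces a morphism $t\colon(\sigma_!W)(p)\to(\sigma_!W)(r)$ over $|R|$, which satisfies
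\[
(\sigma_!W)(\pi_P)\,t=1,\qquad(\sigma_!W)(\pi_A)\,t=\eta\,\mathrm{pr}_W.
\]
By the second equation, $Z(\pi_A)\varphi_rt=h\,\mathrm{pr}_W$. This determines $\varphi_rt$, as $Z(r)$ is a pullback. By the first, $\varphi_p=Z(\pi_P)\varphi_rt$. Thus $\sigma_!$ is the required left adjoint.

Since $Y(r)$ is the pullback to $|R|$ of both $Y(\sigma)$ and $Y(p)$, there are isomorphisms
\[
\sigma_!\bigl(W\times_{|A|}Y(\sigma)\bigr)(p)\cong\bigl(|R|\times_{|A|}W\bigr)\times_{|R|}Y(r)\cong(\sigma_!W\times Y)(p),
\]
natural in $p$ and $W$. Consequently,
\[
\Hom\bigl(W\times_{|A|}Y(\sigma),Z(\sigma)\bigr)\cong\Hom(\sigma_!W\times Y,Z)\cong\Hom\bigl(W,Z^Y(\sigma)\bigr).
\]
So $C^{Y(\sigma)}$ exists whenever $C\in\D_0/|A|$ is the value at $\sigma$ of a system. This includes $C=W'\times|A|$, which is a value of the system $p\mapsto W'\times|P|$. The objects $C$ for which $C^{Y(\sigma)}$ exists are closed under pullbacks, and by \eqref{gen} they exhaust $\D_0/|A|$.
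\end{proof}

\begin{theorem}\label{small}
Suppose $\D$ has finite glueing and $B$ is any small category. The following are equivalent for a normal lax functor $Y\colon B\to\D$.
\begin{enumerate}
\item[\rm(a)] $Y$ is exponentiable in $\lax(B,\D)$.
\item[\rm(b)] $\sigma^*Y$ is exponentiable in $\lax(\three,\D)$, for every functor $\sigma\colon\three\to B$.
\item[\rm(c)] $Y$ satisfies conditions {\rm(i)}, {\rm(ii)}, and {\rm(iii)} of Theorem~\ref{loopfree}.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{local} gives (a)$\Rightarrow$(b). Every instance of (i)--(iii), for $Y$ or for a restriction $p^*Y$, is an instance of the same condition for some $\sigma^*Y$. So, by Theorem~\ref{loopfree}, (b) implies (c), and also implies that $p^*Y$ is exponentiable whenever the domain of $p$ is a finite poset. The latter gives (a), by Lemma~\ref{local}.

Now assume (c), and let $\sigma$ be given by the pair $\beta,\gamma$. If either is an identity, then $\sigma$ factors through an object $\one\to B$ or a non-identity morphism $\two\to B$. In that case $\sigma^*Y$ is exponentiable by (i) or (ii), together with Lemma~\ref{local} for the base $\one$ or $\two$. The same argument shows that each $Y_{1_b}$ is exponentiable in $\D_1$. So, if neither $\beta$ nor $\gamma$ is an identity, $\sigma^*Y$ satisfies (i)--(iii), and Theorem~\ref{loopfree} applies.
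\end{proof}

Next, we simplify (iii). We say $\D$ has \emph{enough exponentiable objects} if, for every $X$, there are an exponentiable object $W$ of $\D_0$ and vertical morphisms $s\colon X\tov W$ and $r\colon W\tov X$ such that $r\cdot s\cong\Delta X$ by a special isomorphism.

In $\cat$ and $\pos$, we can take $W=X$. In $\spaces$, take $W$ to be the discrete space on $X$, with $s$ the inclusion of the open sets and $r$ the interior operator. In $\loc$, take $W$ to be the frame of ideals of $X$, with $s$ given by principal ideals and $r$ by joins. This frame is a continuous lattice, and so it is exponentiable by Hyland's theorem \cite{Hyland}.

\begin{theorem}\label{pseudo}
Suppose $\D$ has finite glueing and enough exponentiable objects, and $B$ is any small category. Then $Y$ is exponentiable in $\lax(B,\D)$ if and only if $Y$ is a pseudo-functor and $Y_\beta$ is exponentiable in $\D_1$, for every morphism $\beta$ of $B$.
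\end{theorem}

\begin{proof}
If $Y$ is exponentiable, then so is each $Y_\beta$, by Lemma~\ref{local}. Taking $m$ and $m'$ in (iii) to be the terminal object $\Delta1$ of $\D_1$ shows that $\mu^Y$ is invertible.

For the converse, (ii) is given, and (i) follows by restricting $Y_{1_b}$ along $\one\to\two$. Call a composable string of pairs $(m_1,n_1),\dots,(m_k,n_k)$ \emph{exact} if its cell $\chi$ is invertible. To prove (iii), it suffices to show that $(m,n),(m',n')$ is exact whenever $n$, $n'$, and $n'\cdot n$ are exponentiable. We use two facts.

First, if two adjacent pairs form an exact string, then replacing them by their composite does not affect the exactness of the whole string. This holds because $\chi$ can be computed in stages.

Second, if $n$ is exponentiable in $\D_1$, then the strings
\begin{equation}\label{exact}
(m,\Delta),(m',n)\qquad\text{and}\qquad(m,n),(m',\Delta)
\end{equation}
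are exact, for all $m,m'$. Indeed, the restrictions of $n$ along the two surjections $\three\to\two$ are exponentiable by Lemma~\ref{local}, and so they satisfy (iii). By symmetry, the same holds with the two entries of each pair interchanged.

Let $X$ be the codomain of $m$, and suppose first that $X$ is exponentiable. Then $\Delta X$ is exponentiable in $\D_1$, by Lemma~\ref{local}. In the string
\[
(m,\Delta),\ (\Delta X,n),\ (\Delta X,n'),\ (m',\Delta)
\]
the two middle pairs are therefore exact. Composing them, and applying \eqref{exact} twice to $n'\cdot n$, we see that the whole string is exact. On the other hand, \eqref{exact} allows us to compose the first two pairs and the last two pairs. Hence $(m,n),(m',n')$ is exact.

For general $X$, choose $s\colon X\tov W$ and $r\colon W\tov X$ as above, and consider
\[
(s\cdot m,n),\ (r,\Delta),\ (m',n').
\]
By \eqref{exact}, we may compose either the last two pairs or the first two. The former gives $(s\cdot m,n),(m'\cdot r,n')$, which is exact because $W$ is exponentiable. The latter gives $(m,n),(m',n')$, which is therefore exact as well.
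\end{proof}

Since $\cat_1$ is cartesian closed, Street's theorem is a special case. We do not know whether the hypothesis of enough exponentiable objects can be omitted. Finite glueing cannot, by Example~\ref{counter}(c).

\section{Exponentiability in $\mathrm{Top}$ and $\mathrm{Loc}$}

Let $B$ be any poset, with the down-set topology, and let $\dn b=\{a\mid a\le b\}$. We identify a locale with its frame. A normal lax functor $n\colon B\to\loc$ consists of frames $L_b$ and maps $n_{bc}\colon L_b\to L_c$ for $b\le c$, preserving finite meets, such that $n_{bb}=1$ and $n_{bd}\le n_{cd}n_{bc}$. As in \cite{glue}, its lax colimit is the subframe
\[
\Gamma n=\Bigl\{(u_b)\in\prod_bL_b\Bigm|u_c\le n_{bc}u_b\text{ for all }b\le c\Bigr\},
\]
whose elements we call \emph{compatible families}. For $n\colon B\to\spaces$, the space $\Gamma n$ is the disjoint union of the given spaces, with the compatible families as open sets. Thus $\Gamma$ defines functors to $\mathrm{Loc}/\OO(B)$ and to $\mathrm{Top}/B$.

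In the other direction, given a locale morphism $q\colon L\to\OO(B)$, put $e_b=q^*(\dn b)$ and $e_b'=\bigvee_{a<b}e_a$. The fiber $L_b$ is the interval $[e_b',e_b]$. The inverse image of its inclusion $i_b$ sends $U$ to $U_b=(U\wedge e_b)\vee e_b'$, and $i_b^*i_{b*}=1$. The maps $n_{bc}=i_c^*i_{b*}$ form a normal lax functor $\Phi q$. Note that $U_c\le n_{bc}U_b$, and that $(e_a)_b$ is $\top$ if $b\le a$ and $\bot$ otherwise. For a continuous map $q\colon Y\to B$, we apply this notation to $L=\OO(Y)$, so that $L_b\cong\OO(Y_b)$ and $U_b=U\cap Y_b$.

We call $q$ \emph{glued} if $U\mapsto(U_b)$ is an isomorphism from $L$ to the frame of compatible families. For spaces, this says that every compatible family is open in $Y$.

\begin{proposition}\label{downfinite}
For every poset $B$, the functors
\[
\Gamma\colon\lax(B,\spaces)\to\mathrm{Top}/B\qquad\text{and}\qquad\Gamma\colon\lax(B,\loc)\to\mathrm{Loc}/\OO(B)
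\]
are fully faithful, and their essential images consist of the glued objects. Each is an equivalence if and only if $\dn c$ is finite, for all $c\in B$.
\end{proposition}

\begin{proof}
Let $m$ be a normal lax functor with frames $M_b$. For $u\in M_b$, the family equal to $m_{bc}u$ at $c\ge b$, and to $\top$ elsewhere, is compatible. It is the largest compatible family with $b$-component $u$. It follows that the fiber of $\Gamma m$ at $b$ is $M_b$, that this family is $i_{b*}u$, and that $\Phi\Gamma m\cong m$.

A morphism $\Gamma m\to L$ over $\OO(B)$ is a family of frame homomorphisms $h_b\colon L\to M_b$, of the form $h_b=f_b^*i_b^*$ for unique $f_b$, such that $h_c\le m_{bc}h_b$. Since $i_b^*i_{b*}=1$ and $U_c\le n_{bc}U_b$, this inequality is equivalent to $f_c^*n_{bc}\le m_{bc}f_b^*$. The same applies to spaces, with continuous maps $f_b$. Thus $\Gamma\dashv\Phi$, the unit is invertible, and the counit is given by $U\mapsto(U_b)$. This proves the first statement.

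Suppose every $\dn c$ is finite. If $U_b\le V_b$ for all $b$, then $U\wedge e_c\le V$ by induction on $|\dn c|$, because $U\wedge e_c\le V\vee e_c'$ and $U\wedge e_c'=\bigvee_{b<c}(U\wedge e_b)$. The $e_c$ cover $L$, and so $U\le V$. Next, given a compatible family $(u_b)$, put
\[
W^c=e_c\wedge\bigwedge_{b\le c}i_{b*}u_b.
\]
The $a$-component of $i_{b*}u_b$ is $n_{ba}u_b\ge u_a$ if $b\le a$, with equality for $b=a$. If $b\not\le a$, it is $\top$, since $e_a\le i_{b*}u_b$. As the meet is finite, $(W^c)_a$ is $u_a$ for $a\le c$, and $\bot$ otherwise. So $\bigvee_cW^c$ has components $u_a$, and $q$ is glued.

Finally, suppose $\dn c$ is infinite. Let $Y$ be the set $\dn c$, with every $b<c$ isolated and with the cofinite sets containing $c$ as the neighborhoods of $c$. The inclusion $q\colon Y\to B$ is continuous. Since points of $Y$ are closed, $n_{ab}$ is constant at $\top$ whenever $a<b$. So $\{c\}$ is a compatible family which is not open, and neither $Y$ nor $\OO(Y)$ is glued.
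\end{proof}

We now turn to exponentiability. Recall from \cite{CLD} that $u\ll v$ in a complete lattice if every directed set with join above $v$ has a member above $u$. The lattice is \emph{continuous} if each $v$ is the join of the elements $u\ll v$. An up-set is \emph{Scott open} if it meets every directed set whose join it contains. In a continuous lattice, each set $\{v\mid u\ll v\}$ is Scott open.

Let $\mathrm{CL}$ be the usual category of continuous lattices and maps preserving all meets and directed joins. We say that a normal lax functor $n$ to $\spaces$ or $\loc$, on any small category, is a \emph{functor into $\mathrm{CL}$} if its frames and maps lie in $\mathrm{CL}$ and $n_{\gamma\beta}=n_\gamma n_\beta$.

To treat spaces and locales together, we use a fiberwise form of $\ll$. Given $q\colon L\to\OO(B)$ and $U,V\in L$, write $U\ll_cV$ if $U\le e_c$ and the following holds: for every $b\le c$ and every directed $\mathcal W\subseteq L$ with $V_b\le\bigvee_{W\in\mathcal W}W_b$, there is $W\in\mathcal W$ such that $U\wedge e_b\le W$. Directly from the definition, if $U\ll_cV$ and $b\le c$, then
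\begin{equation}\label{wb}
U\wedge e_b\ll_bV,\qquad V_c\le W_c\Rightarrow U\le W,\qquad V_c\le n_{bc}u\Rightarrow U_b\le u.
\end{equation}
The third statement is the second one with $W=i_{b*}u$. We call $q$ \emph{approximable} if
\[
V=\bigvee\{U\mid U\ll_cV\text{ for some }c\},\qquad\text{for all }V\in L.
\]

\begin{lemma}\label{approx}
A morphism $q\colon L\to\OO(B)$ is approximable if and only if it is glued and $n=\Phi q$ is a functor into $\mathrm{CL}$.
\end{lemma}

\begin{proof}
Suppose $q$ is approximable. If $U\ll_dV$, then either $c\le d$ and $U\wedge e_c\ll_cV$, or else $U_c=\bot$. Hence
\begin{equation}\label{fiber}
V_c=\bigvee\{U_c\mid U\ll_cV\}.
\end{equation}
Testing $U\ll_cV$ on directed sets of the form $\{i_{c*}u_j\}$ gives $U_c\ll V_c$, and so $L_c$ is continuous. Now let $b\le c\le d$. In each of the next three steps, the reverse of the inequality obtained holds automatically.

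\emph{Meets.} Let $V_c=\bigwedge_jn_{bc}u_j$ and $U\ll_cV$. By \eqref{wb}, $U_b\le u_j$ for all $j$, and so $U_c\le n_{bc}U_b\le n_{bc}(\bigwedge_ju_j)$. By \eqref{fiber}, $\bigwedge_jn_{bc}u_j\le n_{bc}(\bigwedge_ju_j)$.

\emph{Directed joins.} Let $\{u_j\}\subseteq L_b$ be directed, $V=i_{b*}(\bigvee_ju_j)$, and $U\ll_cV$. Testing at $b$ on $\{i_{b*}u_j\}$ gives $U_b\le u_j$ for some $j$, and so $U_c\le n_{bc}u_j$. By \eqref{fiber}, $n_{bc}(\bigvee_ju_j)=V_c\le\bigvee_jn_{bc}u_j$.

\emph{Composites.} Let $u\in L_b$, $V=i_{c*}n_{bc}u$, and $U\ll_dV$. Then $U\wedge e_c\ll_cV$ and $V_c=n_{bc}u$. By \eqref{wb}, $U_b\le u$, and so $U_d\le n_{bd}u$. By \eqref{fiber}, $n_{cd}n_{bc}u=V_d\le n_{bd}u$.

Thus $n$ is a functor into $\mathrm{CL}$. If $V_c\le W_c$ for all $c$, then $V\le W$, by \eqref{wb} and approximability. Given a compatible family $(u_b)$, let $W$ be the join of all $U$ such that $U\ll_ci_{c*}u_c$ for some $c$. For such $U$, we have $U_b\le u_b$ when $b\le c$, by \eqref{wb} and $u_c\le n_{bc}u_b$. For other $b$, we have $U_b=\bot$. So $W_b\le u_b$, and equality holds by \eqref{fiber}. Hence $q$ is glued.

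Conversely, suppose $L=\Gamma n$, where $n$ is a functor into $\mathrm{CL}$. Each $n_{bc}$ has a left adjoint $\ell_{bc}$. For $u\in L_c$, define
\begin{equation}\label{hat}
\hat u_b=\ell_{bc}u\ \text{ if }b\le c,\qquad\hat u_b=\bot\ \text{ otherwise}.
\end{equation}
This family is compatible, since $u\le n_{ac}\ell_{ac}u=n_{bc}n_{ab}\ell_{ac}u$ for $a\le b\le c$. We claim that $u\ll V_c$ implies $\hat u\ll_cV$. Let $b\le c$, and let $\mathcal W$ be directed with $V_b\le\bigvee W_b$. Then $V_c\le n_{bc}V_b\le\bigvee n_{bc}W_b$, and so $u\le n_{bc}W_b$ for some $W\in\mathcal W$. For every $a\le b$, it follows that $u\le n_{bc}n_{ab}W_a=n_{ac}W_a$, that is, $\hat u_a\le W_a$. This proves the claim. Since $\hat u_c=u$, each $L_c$ is continuous, and joins in $\Gamma n$ are computed componentwise, $q$ is approximable.
\end{proof}

We will use two known criteria for exponentiability. The first is due to Niefield \cite{cart}, and is quoted in the form of \cite[Lemma 4.1]{exp}. For $q\colon Y\to B$ in $\mathrm{Top}$, a family of Scott open sets $H_b\subseteq\OO(Y_b)$ is \emph{fiberwise Scott open} if $V_c\in H_c$ implies $V_b\in H_b$, whenever $b<c$ and $V\in\OO(Y)$. Then $q$ is exponentiable if and only if, for all $y\in v\in\OO(Y_c)$, there are such a family with $v\in H_c$, and an open neighborhood $U$ of $y$ in $Y$, such that $U_b\subseteq w$ for all $b$ and all $w\in H_b$.

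The second combines the constructive form of Hyland's theorem \cite{Hyland} with the Joyal--Tierney equivalence \cite{JT}, as in \cite[Section 4]{exp}. A locale morphism $q\colon L\to M$ is exponentiable if and only if the internal frame $q_*\Omega_L$ is a continuous lattice in the topos of sheaves on $M$.

\begin{theorem}\label{toploc}
Suppose $B$ is any poset, and $q$ is a continuous map $Y\to B$ or a locale morphism $L\to\OO(B)$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $q$ is exponentiable in $\mathrm{Top}$, respectively $\mathrm{Loc}$.
\item[\rm(b)] $q$ is approximable.
\item[\rm(c)] $q$ is glued and $\Phi q$ is a functor into $\mathrm{CL}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{approx} gives (b)$\Leftrightarrow$(c). We first consider spaces.

(a)$\Rightarrow$(b) Let $V$ be open and $y\in V_c$. Choose $H$ and $U$ as in Niefield's criterion, for $v=V_c$, and shrink $U$ so that $U\subseteq e_c$. Let $b\le c$, and let $\mathcal W$ be directed with $V_b\subseteq\bigcup W_b$. Since $V_b\in H_b$, we have $W_b\in H_b$ for some $W\in\mathcal W$. For all $a\le b$, it follows that $W_a\in H_a$, and so $U_a\subseteq W_a$. Thus $y\in U\ll_cV$, and $q$ is approximable.

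(c)$\Rightarrow$(a) Given $y\in v\in\OO(Y_c)$, choose $u\ll v$ containing $y$. Put $H_b=\{w\mid u\ll n_{bc}w\}$ for $b\le c$, and $H_b=\emptyset$ otherwise. These sets are Scott open because $n_{bc}$ preserves directed joins. The family is fiberwise Scott open because $n_{bc}V_b\subseteq n_{bc}n_{ab}V_a=n_{ac}V_a$, for $a\le b\le c$ and $V$ open. Also $v\in H_c$. Since $q$ is glued, the family $\hat u$ of \eqref{hat} is an open neighborhood of $y$, and $\hat u_b\subseteq w$ for all $w\in H_b$. So Niefield's criterion holds.

For locales, we show that (b) expresses internal continuity. Sheaves on $\OO(B)$ are presheaves on $B$, and $q_*\Omega_L$ is the presheaf $F(c)=\{U\in L\mid U\le e_c\}$, with restrictions $U\mapsto U\wedge e_b$. An internal ideal at stage $b$ is a family of ideals $I(a)\subseteq F(a)$, for $a\le b$, closed under restriction. Its join is $\bigvee_{a\le b}\bigvee I(a)$. So, for $U,V\in F(c)$, the internal relation $U\ll V$ holds at stage $c$ if and only if $U\wedge e_b\in I(b)$ whenever $b\le c$ and $I$ is an ideal at stage $b$ with join above $V\wedge e_b$.

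We claim that this is equivalent to $U\ll_cV$. If $U\ll_cV$ and $I$ is such an ideal, then $V_b\le\bigvee_{W\in I(b)}W_b$, because the members of $I(a)$ have trivial $b$-component for $a<b$. Hence $U\wedge e_b\in I(b)$. For the converse, let $\mathcal W$ be directed with $V_b\le\bigvee W_b$. Take $I(b)$ to be the ideal of $F(b)$ generated by the elements $W\wedge e_b$, and take $I(a)=F(a)$ for $a<b$. The join of $I$ is $\bigvee W_b\ge V\wedge e_b$, and so $U\wedge e_b\le W$ for some $W\in\mathcal W$.

Therefore $F$ is internally continuous if and only if, for all $c$ and $V\le e_c$,
\[
V=\bigvee\{U\mid U\ll_aV\text{ for some }a\le c\}.
\]
This implies (b), since the $e_c$ cover $L$ and $V\wedge e_c$ has the same components as $V$ on $\dn c$. It also follows from (b). Indeed, if $U\ll_dV\le e_c$, then $U\le e_c\wedge e_d$, and so $U$ is the join of the elements $U\wedge e_a\ll_aV$ with $a\le c$ and $a\le d$.
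\end{proof}

\begin{corollary}\label{final}
Let $\D$ be $\spaces$ or $\loc$. For every small category $B$, the exponentiable objects of $\lax(B,\D)$ are the functors into $\mathrm{CL}$. For every poset $B$, the functor $\Gamma$ restricts to an equivalence between the full subcategories of exponentiable objects of $\lax(B,\D)$ and of $\D_0/\Gamma1$.
\end{corollary}

\begin{proof}
For $B=\three$, the first statement follows from Proposition~\ref{downfinite} and Theorem~\ref{toploc}. Being a functor into $\mathrm{CL}$ can be tested on the functors $\three\to B$, and so Theorem~\ref{small} gives the general case. The second statement now follows from Proposition~\ref{downfinite} and Theorem~\ref{toploc}.
\end{proof}

Taking $B=\two$ and comparing with \cite[Theorem 4.6]{exp}, we see that the doubly continuous morphisms introduced there are just the morphisms of $\mathrm{CL}$ between continuous frames. Finally, the word ``glued'' can be dropped from Theorem~\ref{toploc}(c) precisely when every $\dn c$ is finite. For any other poset, the map $q$ constructed at the end of the proof of Proposition~\ref{downfinite} is not glued, although $\Phi q$ is a functor into $\mathrm{CL}$.

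\end{document}
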